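\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[inner=3cm,outer=3cm,top=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{Probabilistic Schubert Calculus: uniform asymptotics and sharp bounds}
\author{Claude}
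\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"urgisser and Lerario defined the expected degree $\delta_{k,n}$ of the Grassmannian of $k$-planes in $\RP^n$, and Lerario and Mathis found its leading asymptotic term for fixed $k$. We remove the restriction on $k$. For an explicit product of Gamma functions $U_{k,n}$ we prove that
\[ e^{-3/8}\,U_{k,n}<\delta_{k,n}\le U_{k,n}\qquad\text{for all }0\le k<n, \]
and both constants are optimal. Moreover, uniformly for $0\le k<n/2$, which by duality is the whole range,
\[ \delta_{k,n}=U_{k,n}\cdot e^{k/4}\Big(\frac{k+1}{k+2}\Big)^{\frac{k(k+3)}{4}}\big(1+\OO(n^{-1})\big). \]
This is the first term of an expansion to all orders, again uniform in $k$, whose higher coefficients are rational functions of $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting real planes}
This paper is about the following question.

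\begin{center}\emph{How many real $k$-planes should one expect to meet random subspaces of $\RP^n$,\\ when $k$ is allowed to grow with $n$?}\end{center}

Throughout we write
\[ p=k+1,\qquad q=n-k,\qquad N=pq, \]
so that $N$ is the dimension of the Grassmannian $\G(k,n)$ of $k$-planes in $\RP^n$. Meeting a given subspace of dimension $n-k-1$ is one condition on a $k$-plane. Take $N$ such subspaces $L_1,\dots,L_N$, independent and distributed according to the $O(n+1)$-invariant probability measure. The \emph{expected degree} is
\[ \delta_{k,n}:=\E\,\#\{\Pi\in\G(k,n)\mid \Pi\cap L_i\ne\emptyset\text{ for } i=1,\dots,N\}. \]
Duality gives $\delta_{k,n}=\delta_{n-k-1,n}$, that is, symmetry in $p$ and $q$.

\subsection{What was known}
These numbers were introduced by B\"urgisser and Lerario \cite{BL}, who expressed them through the volume of a convex body of $p\times q$ matrices, the \emph{Segre zonoid}. They bounded $\delta_{k,n}$ from above using the circumscribed ball of this body. They also determined $\log\delta_{k,n}$ up to $\OO(\log n)$ for fixed $k$, and found the asymptotic of $\delta_{1,n}$. Lerario and Mathis \cite{LM} then proved that, for every fixed $k>0$,
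\begin{equation}\label{eq:LM}
\delta_{k,n}=a_k\,(b_k)^n\,n^{-\frac{k(k+1)}4}\big(1+\OO_k(n^{-1})\big),\qquad
b_k=\bigg(\sqrt\pi\,\frac{\Gamma(\frac{k+2}2)}{\Gamma(\frac{k+1}2)}\bigg)^{k+1},
\end{equation}
where $a_k$ contains an integral over real-rooted polynomials. Their proof applies Laplace's method in dimension $k$, and does not control the error when $k$ grows. The zonoid framework has since been developed much further \cite{BBLM22,BBLM25}. The asymptotics recorded in the introduction of \cite{BBLM25} are still those for fixed $k$.

\subsection{Main Results}
Put $\gamma_m:=\sqrt{2/m}\;\Gamma(\frac{m+1}2)/\Gamma(\frac m2)$ and
\begin{equation}\label{eq:U}
U_{k,n}:=\nu_{k,n}\bigg(\sqrt{\frac\pi2}\,\frac{\gamma_p\gamma_q}{\gamma_N}\bigg)^{N},\qquad
\nu_{k,n}:=\frac{|\G(k,n)|}{|\RP^N|}=\frac{\Gamma(\frac{N+1}2)}{\sqrt\pi}\prod_{i=1}^p\frac{\Gamma(\frac i2)}{\Gamma(\frac{q+i}2)}.
\end{equation}
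The first result extends \eqref{eq:LM} to all $k$ and to all orders.

\begin{thm}\label{thm:exp}
There are rational functions $c_1,c_2,\ldots\in\Q(p)$, each bounded on $[1,\infty)$, such that for every $J\ge1$ and all $1\le p\le q$
\[ \delta_{k,n}=U_{k,n}\exp\bigg(c_0(p)+\sum_{j=1}^{J-1}\frac{c_j(p)}{q^j}+\OO_J(n^{-J})\bigg), \]
where the implied constant depends only on $J$, and
\[ c_0(p)=\frac{p-1}4-\frac{(p-1)(p+2)}4\log\Big(1+\frac1p\Big). \]
Each $c_j$ is computed by a finite recursion. The first is
\begin{equation}\label{eq:c1}
c_1(p)=\frac{(p-1)(p+2)(13p^3+112p^2+228p+144)}{24\,p^2(p+1)(p+4)(p+6)}.
\end{equation}
\end{thm}

Since $\inf_{p\ge2}c_1(p)>0$, the error $\OO(n^{-1})$ for $J=1$ cannot be improved in any regime with $p\ge2$. Also $c_0(p)=-\frac38+\frac{13}{24p}+\OO(p^{-2})$, so $\delta_{k,n}/U_{k,n}\to e^{-3/8}$ whenever $p,q\to\infty$. The second result says that this limit is a lower bound for every Grassmannian.

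\begin{thm}\label{thm:bounds}
For all integers $0\le k<n$,
\[ e^{-3/8}\,U_{k,n}<\delta_{k,n}\le U_{k,n}. \]
Equality holds on the right exactly when $k\in\{0,n-1\}$. The constant $e^{-3/8}=0.687\ldots$ cannot be increased.
\end{thm}

For example $U_{1,3}=\pi^4/54=1.8038\ldots$, while $\delta_{1,3}=1.7262\ldots$ \cite{BL}. The upper bound is Urysohn's classical inequality applied to the Segre zonoid. The content of the theorem is the reverse inequality.

Theorem~\ref{thm:exp} also shows how far \eqref{eq:LM} extends: it stays asymptotically exact for $k=o(n^{1/3})$, and fails when $k$ is of order $n^{1/3}$.

\begin{cor}\label{cor:small}
Uniformly for $1\le k<n/2$,
\[ \delta_{k,n}=a_k\,(b_k)^n\,n^{-\frac{k(k+1)}4}\exp\bigg(\frac{k^3}{6n}+\OO\Big(\frac{k^2}n+\frac{k^4}{n^2}\Big)\bigg), \]
where
\[ a_k=\frac{2^{k(k-1)/4}}{\pi^{k/2}\,(b_k)^k}\Big(\frac{k+1}{k+2}\Big)^{\frac{k(k+3)}4}\prod_{i=2}^{k+1}\Gamma\Big(\frac i2\Big). \]
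\end{cor}

This gives $a_1=\frac8{3\pi^{5/2}}$ and $a_2=\frac{9\sqrt3}{2048\sqrt{2\pi}}$, the values found in \cite{LM}. (The closed form of $a_k$ alone can also be obtained from \cite{LM} and Mehta's integral.) At the other end of the range we get a precise square root law. Let $\delta^\C_{k,n}$ be the degree of the complex Grassmannian.

\begin{cor}\label{cor:sqrt}
As $p\to\infty$,
\[ \delta_{p-1,2p-1}=\sqrt{\delta^\C_{p-1,2p-1}}\cdot\frac{e^{-1/8}}{\pi^{1/4}\sqrt p}\Big(\frac\pi2\Big)^{p^2/2}\Big(\frac2e\Big)^{p/2}\big(1+\OO(p^{-1})\big). \]
\end{cor}

\begin{rk}
From \cite{LM} we take the idea of reaching the radial function of the zonoid through the gradient of its support function. We carry it out to all orders, with remainders that do not depend on the dimension. Laplace's method is then replaced by loop equations, a standard tool for matrix integrals (see \cite{Jo,BG}); we prove the version we need. For Theorem~\ref{thm:bounds} we compare the zonoid with a Minkowski combination of itself and a ball, using an exact identity for the gradient of the support function (Lemma~\ref{lem:psi}).
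\end{rk}

\begin{rk}
By Vitale's theorem \cite{Vi}, $\delta_{k,n}/U_{k,n}$ is a ratio of two expected absolute $N\times N$ determinants with independent columns. In the numerator the columns are tensor products of independent uniform unit vectors of $\R^p$ and $\R^q$. In the denominator they are uniform unit vectors of $\R^N$.
\end{rk}

\subsection{Structure of the paper}
Section~\ref{sec:prel} collects the known facts that we use. Section~\ref{sec:asymp} proves Theorem~\ref{thm:exp} and the two corollaries. Section~\ref{sec:bounds} proves Theorem~\ref{thm:bounds}; it uses Section~\ref{sec:asymp} only for the optimality of the constant.

\section{Preliminaries}\label{sec:prel}

We identify $\R^{p\times q}$ with $\R^N$, with the Frobenius norm $|\cdot|$ and unit ball $B$. We put $u=1/p$ and $v=1/q$. Unless stated otherwise, the expectation of a function of $X\in S^{N-1}$ refers to the uniform measure.

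\subsection{The Gamma Function}
A standard Gaussian vector $\xi\in\R^m$ satisfies
\begin{equation}\label{eq:chi}
\E|\xi|=\rho_m:=\sqrt m\,\gamma_m,\qquad \E|\xi|^{-1}=\frac{\rho_m}{m-1}\ \ (m\ge2),\qquad \E|\xi|^{-2}=\frac1{m-2}\ \ (m\ge3).
\end{equation}
The sequence $\gamma_m$ increases from $\gamma_1=\sqrt{2/\pi}$, and $\gamma_m^2\le\frac{2m}{2m+1}$ \cite[Appendix A]{AS}. Stirling's series gives rational numbers $g_j$, with $g_0=-\frac14$ and $g_1=0$, such that
\begin{equation}\label{eq:stirling}
m\log\gamma_m=\sum_{j<J}g_jm^{-j}+\OO_J(m^{-J})\qquad(m\ge1).
\end{equation}

\subsection{Convex bodies}
Let $K\subset\R^N$ be an origin-symmetric convex body with nonempty interior, support function $h$, norm $\|\cdot\|_K$ and radial function $r=1/\|\cdot\|_K$. We use the following facts \cite{Sch}. Where $h$ is differentiable, $\nabla h(X)$ is the point of $\partial K$ with outer normal $X$. The volume satisfies $|K|/|B|=\E\,r^N$. \emph{Urysohn's inequality} states that $|K|/|B|\le(\E h)^N$, with equality exactly for balls.

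\subsection{Analysis on the sphere}
The spherical Laplacian $L$ acts on harmonics of degree $d$ by $-d(d+N-2)$. A $1$-Lipschitz function $f$ on $S^{N-1}$ satisfies
\begin{equation}\label{eq:levy}
\mathbb P(f>\E f+t)\le e^{-(N-1)t^2/2}\qquad(t\ge0).
\end{equation}
By the Chevet--Gordon inequality, a standard Gaussian $p\times q$ matrix has expected operator norm at most $\rho_p+\rho_q$. Both facts can be found in \cite[Chapters 5 and 6]{AS}. Dividing by $\rho_N$, we get on the sphere
\begin{equation}\label{eq:gordon}
\E\|X\|_{\mathrm{op}}\le\sqrt u+\sqrt v.
\end{equation}

\subsection{The Segre zonoid}
Let $\xi\in\R^p$ and $\xi'\in\R^q$ be independent standard Gaussian vectors.

\begin{df}
From now on $K\subset\R^{p\times q}$ is the convex body with support function
\[ h(X):=\E|X^T\xi|=\sqrt{\pi/2}\;\E|\xi^TX\xi'|, \]
and $r$ is its radial function. The Segre zonoid is $C=K/\sqrt{2\pi}$.
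\end{df}

\begin{prop}[{\cite[Corollary 5.2]{BL}}]
$\delta_{k,n}=2^{-N}N!\,|\G(k,n)|\,|C|$.
\end{prop}

The function $h$ is invariant under $O(p)\times O(q)$. If $|X|=1$ and $XX^T$ has eigenvalues $\lambda_i$, then $h(X)=\E(\sum\lambda_i\xi_i^2)^{1/2}$. This is concave and symmetric in $\lambda$, so
\begin{equation}\label{eq:balls}
\gamma_1B\subset K\subset\gamma_pB.
\end{equation}
The mean of $h$ at a Gaussian matrix is $\rho_p\rho_q$. Hence its mean on the sphere is $\bar h:=\gamma_p\gamma_q/\gamma_N$. The duplication formula gives $2^{-N}N!\,|B|\,|\RP^N|=\pi^N$, and therefore
\begin{equation}\label{eq:A}
A(p,q):=\frac{\delta_{k,n}}{U_{k,n}}=\frac{|K|}{\bar h^N|B|}=\E\,(r/\bar h)^N.
\end{equation}
Transposition shows that $A(p,q)=A(q,p)$. If $p=1$ or $q=1$, then $K$ is a ball and $A=1$.

\section{Asymptotics}\label{sec:asymp}

In this section $p,q\ge1$ are arbitrary with $N\ge2$; we do not assume $p\le q$. \emph{Implied constants never depend on $p$ or $q$.} Put $\tilde K=K/\gamma_p$, $\tilde h=h/\gamma_p$ and $\Psi=\log(r/\gamma_p)$. By \eqref{eq:balls} and \eqref{eq:A} we have $\log\gamma_1\le\Psi\le0$ and
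\begin{equation}\label{eq:APsi}
A(p,q)=(\gamma_N/\gamma_q)^N\;\E\,e^{N\Psi}.
\end{equation}

\subsection{Taylor expansion of the radial function}
On $S^{N-1}$ consider the functions
\[ t_m(X)=\tr(XX^T-uI)^m,\qquad \eps=\sqrt{t_2}\le1. \]
Then $t_0=p$, $t_1=0$ and $|t_m|\le\eps^m$ for $m\ge2$.

\begin{df}
Let $\mathcal R$ be the $\Q$-algebra of rational functions generated by $u$ and all $(1+2ju)^{-1}$, $j\ge1$. Let $\mathcal P=\mathcal R[t_2,t_3,\dots]$, graded by $\deg t_m=m$.
\end{df}

An element of $\mathcal P$ defines a function on $S^{N-1}$ for all $p,q$. If all its terms have degree at least $m$, this function is $\OO(\eps^m)$, because elements of $\mathcal R$ are bounded on $[0,1]$.

\begin{prop}\label{prop:taylor}
There are homogeneous elements $\Psi_m\in\mathcal P$ of degree $m\ge2$ such that, for every $M\ge2$,
\[ \Psi=\sum_{2\le m<M}\Psi_m+\OO_M(\eps^M)\qquad\text{on }S^{N-1}. \]
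\end{prop}

\begin{proof}
All the terms are bounded, and they vanish if $p=1$. So we may assume that $p\ge2$ and work at a point $Y$ where $\eps$ is smaller than a constant depending on $M$. By invariance we may take $YY^T=\diag(u+b_i)$, so that $t_m=\sum b_i^m$. We will solve $\tilde h(X)\nabla\tilde h(X)=Y$ approximately, with $X=\diag(1+f_i)Y$.

For such an $X$ we have $XX^T=\diag(u+a_i)$, where
\begin{equation}\label{eq:a}
a=b+(2f+f^2)(u+b)
\end{equation}
coordinatewise. Put $\zeta_i=p\xi_i^2/|\xi|^2$, $Z=\sum a_i\zeta_i$ and $s_m=\sum a_i^m$. Then
\begin{equation}\label{eq:grad}
\tilde h(X)=\E(1+Z)^{1/2},\qquad \nabla\tilde h(X)=\diag\big(\E\,\zeta_i(1+Z)^{-1/2}\big)X.
\end{equation}
Since $\zeta$ is independent of $|\xi|$, setting $w_l=\prod_{j<l}(1+2ju)^{-1}$ we have
\begin{equation}\label{eq:mom}
\E Z^l=w_l\,\E\Big(\sum a_j\xi_j^2\Big)^l,\qquad \E\,\zeta_iZ^l=w_{l+1}\,\E\,\xi_i^2\Big(\sum a_j\xi_j^2\Big)^l.
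\end{equation}
The $m$th cumulant of $\sum a_j\xi_j^2$ is $2^{m-1}(m-1)!\,s_m$, and weighting by $\xi_i^2$ replaces $s_m$ by $s_m+2a_i^m$. So the moments \eqref{eq:mom} are polynomials over $\mathcal R$ in $a_i,s_1,s_2,\dots$, homogeneous of degree $l$ in $a$.

\emph{The formal solution.} Regard $b$ as a variable of degree one. On the ideal $(u,b)$ of $\mathcal P[b]$, summation over $i$ is represented by the $\mathcal P$-linear map $\Tr$ with $\Tr u=1$, $\Tr b=0$ and $\Tr b^m=t_m$. This map preserves degrees. Let $f=f_{(1)}+f_{(2)}+\cdots$ be a formal series, with $f_{(m)}\in\mathcal P[b]$ homogeneous of degree $m$. The terms of the series \eqref{eq:a} have positive degree and lie in $(u,b)$. So \eqref{eq:mom}, with $s_m=\Tr a^m$, defines formal series
\[ \mathsf H=\sum_l\binom{1/2}l\E Z^l=1+\frac{s_1}2+\cdots,\qquad
\mathsf M=\sum_l\binom{-1/2}l\E\,\zeta_iZ^l=1-\frac{w_2}2(s_1+2a)+\cdots. \]
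In degree $m$ the equation $(1+f)\mathsf H\mathsf M=1$ reads
\[ w_2\big(f_{(m)}+2u\Tr(uf_{(m)})\big)=\varphi, \]
where $\varphi\in\mathcal P[b]$ is determined by $f_{(1)},\dots,f_{(m-1)}$. It is solved by $f_{(m)}=(1+2u)\varphi-2u\Tr(u\varphi)$. Thus a formal solution exists. Define $\Psi_m$ as the part of degree $m$ of $-\log\mathsf H$. There is no part of degree one, since $\mathcal P$ has none.

\emph{The remainder.} Let $f_i$ be the value of $f_{(1)}+\dots+f_{(M-1)}$ at $b=b_i$. Then $\max|f_i|=\OO(\eps)$. Since $u+b$ is a probability vector, $a-b$ has $\ell^1$-norm $\OO(\eps)$. Hence $s_m=\OO(\eps^m)$ for all $m\ge1$, and by \eqref{eq:mom} each $L^l$-norm of $Z$ is $\OO(\eps)$. Each moment of $\zeta_i$ is bounded.

We also need a negative moment. For small $\eps$, the probability vector $\lambda_i=(u+a_i)/(1+s_1)$ has entries at most $3/5$. By the inequalities of Jensen and of the arithmetic and geometric means,
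\[ \E\Big(\sum\lambda_i\zeta_i\Big)^{-3/4}\le\E\Big(\sum\lambda_i\xi_i^2\Big)^{-3/4}\le\prod_i\E|\xi_i|^{-3\lambda_i/2}\le\big(\E|\xi_1|^{-9/10}\big)^{5/3}<\infty. \]
So $\E(1+Z)^{-3/4}=\OO(1)$. For $Z>-1$, the functions $(1+Z)^{\pm1/2}$ differ from their Taylor polynomials of degree $M-1$ by $\OO\big(|Z|^M(1+(1+Z)^{-1/2})\big)$. By H\"older's inequality, the expectations in \eqref{eq:grad} therefore agree with the truncations of $\mathsf H$ and $\mathsf M$ up to $\OO(\eps^M)$, uniformly in $i$. It follows that
\[ |\tilde h(X)\nabla\tilde h(X)-Y|=\OO(\eps^M). \]
Now $\nabla\tilde h(X)\in\partial\tilde K$ and $\|\cdot\|_{\tilde K}\le|\cdot|/\gamma_1$. Hence $e^{-\Psi(Y)}=\|Y\|_{\tilde K}=\tilde h(X)+\OO(\eps^M)$, and we conclude by taking logarithms.
\end{proof}

We compute the first three terms. The last two are needed only for \eqref{eq:c1}.

\begin{lemma}\label{lem:first}
We have $\Psi_2=-\frac14t_2$, $\Psi_3=-\frac u{2(1+4u)}t_3$ and
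\[ \Psi_4=\frac{2u(1+u)(1+3u)(5+14u)\,t_2^2-(3+10u+14u^2+52u^3)\,t_4}{8(1+4u)^2(1+6u)}. \]
\end{lemma}

\begin{proof}
The coefficients are rational in $u$, so it suffices to find them for each fixed $p=q\ge4$, where $t_2,t_3,t_4,t_2^2$ are linearly independent. Let $Y=\diag(\sqrt{u+b_i})$ and $X=\diag(\sqrt{u+b_i+e_i})$, with $\sum b_i=\sum e_i=0$. Put $\mathcal F(b,e)=\log(\tilde h(X)/\langle X,Y\rangle)$. The quotient is homogeneous of degree zero in $X$. So at a critical point in $e$ we have $\nabla\tilde h(X)=\exp(\mathcal F)\,Y$, and the critical value is $\Psi(Y)$. With $s_m=\sum(b_i+e_i)^m$, formula \eqref{eq:mom} gives the homogeneous parts
\begin{align*}
\mathcal F_2&=-\frac{w_2}4s_2+\frac p8\sum e_i^2,\qquad
\mathcal F_3=\frac{w_3}2s_3-\frac{p^2}{16}\sum(2b_ie_i^2+e_i^3),\\
\mathcal F_4&=-\frac{15w_4}8s_4-\frac{15w_4+w_2^2}{32}s_2^2+\frac{p^3}{128}\sum(16b_i^2e_i^2+16b_ie_i^3+5e_i^4)+\frac{p^2}{128}\Big(\sum e_i^2\Big)^2.
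\end{align*}
The Hessian of $\mathcal F_2$ in $e$ is $I/(4u(1+2u))$, so there is an analytic critical point $e=2ub+O(|b|^2)$. Thus $\Psi_m=\mathcal F_m(b,2ub)$ for $m=2,3$. At $e=2ub$ we have $\partial\mathcal F_3/\partial e_i=-\frac{2+5u}{4u(1+4u)}b_i^2$. Projecting this gradient onto $\sum e_i=0$ and completing the square gives
\[ \Psi_4=\mathcal F_4(b,2ub)-\frac{(1+2u)(2+5u)^2}{8u(1+4u)^2}(t_4-ut_2^2). \]
These expressions simplify to the stated ones.
\end{proof}

\subsection{Loop equations}
Write $[f,g]$ for the scalar product of the spherical gradients of $f$ and $g$. Put $\omega_j=\tr\big((XX^T-uI)^jXX^T\big)=t_{j+1}+ut_j$, so that $\omega_0=1$ and $\omega_1=t_2$ on the sphere.

\begin{lemma}\label{lem:L}
For $l,m\ge2$,
\begin{align*}
[t_l,t_m]&=4lm\,(\omega_{l+m-2}-\omega_{l-1}\omega_{m-1}),\\
Lt_m&=-2mNt_m+2m\sum_{i+j=m-2}t_i\omega_j+2m(m-1)\big((1-2u)\omega_{m-2}-2\omega_{m-1}\big).
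\end{align*}
\end{lemma}

\begin{proof}
In $\R^{p\times q}$ we have $\nabla t_m=2m(XX^T-uI)^{m-1}X$ and
\[ \Delta t_m=2mq\,t_{m-1}+2m(m-1)\omega_{m-2}+2m\sum_{i+j=m-2}t_i\omega_j. \]
On the sphere the first two radial derivatives are $t_m'=2m\omega_{m-1}$ and $t_m''=t_m'+4m(m-1)(\omega_{m-1}+u\omega_{m-2})$. Now use $[f,g]=\langle\nabla f,\nabla g\rangle-f'g'$ and $Lf=\Delta f-f''-(N-1)f'$.
\end{proof}

Let $\fm=(1-u)(1+2u)$. The equation $\E Lt_2=0$ gives $\E t_2=p\fm/(N+2)\le2v$. For a function $V$ on the sphere, let $\langle f\rangle_V=\E(fe^{NV})/\E e^{NV}$.

\begin{lemma}\label{lem:apriori}
If $-C_0t_2\le V\le0$, then $\langle\eps^m\rangle_V=\OO_{m,C_0}(v^{m/2})$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\E e^{NV}\ge e^{-2C_0p}$, so the density of the weighted measure is at most $e^{2C_0p}$. The function $\eps$ is $2$-Lipschitz and has mean at most $2\sqrt v$. By \eqref{eq:levy}, the event $\eps>(2+s)\sqrt v$ has weighted probability at most $e^{p(2C_0-s^2/16)}$. This is at most $e^{-s^2/32}$ when $s^2\ge64C_0$.
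\end{proof}

\begin{prop}\label{prop:loop}
Let $V\in\mathcal P$ be $-t_2/4$ plus terms of degree at least three, and suppose that $V\le0$ on $S^{N-1}$ for all $p,q$. For $\tau\in[0,1]$ put
\[ y=\frac v{1+\tau u},\qquad z=\frac\tau{1+\tau u}. \]
For every $M\ge2$ there are polynomials $e_j\in\mathcal R[z]$ such that, uniformly in $\tau$,
\[ \langle V\rangle_{\tau V}=-\frac\fm4\,y+\sum_{2\le j<M}e_j(z)\,y^j+\OO_{V,M}(v^M). \]
\end{prop}

\begin{proof}
Let $f\in\mathcal P$ be homogeneous of degree $m>0$. Use Lemma~\ref{lem:L}, the rule $L(fg)=fLg+gLf+2[f,g]$, and the identities $1/N=uv$, $ut_0=1$. They give
\[ N^{-1}Lf=-2mf+v\,Df,\qquad [V,f]=-2mu\,f+Tf, \]
where $Df,Tf\in\mathcal P$. All terms of $Df$ have degree at least $m-2$, and all terms of $Tf$ have degree at least $m+1$. Integration by parts gives $\langle N^{-1}Lf+\tau[V,f]\rangle_{\tau V}=0$, that is,
\begin{equation}\label{eq:loop}
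\langle f\rangle_{\tau V}=\frac y{2m}\langle Df\rangle_{\tau V}+\frac z{2m}\langle Tf\rangle_{\tau V}.
\end{equation}

Starting from $\langle V\rangle_{\tau V}$, apply \eqref{eq:loop} repeatedly to every term $y^jz^l\langle f\rangle_{\tau V}$ with $m=\deg f>0$ and $2j+m<2M$. A step never decreases $2j+m$ and always increases $3j+m$, so the process terminates. The terms with $2j+m\ge2M$ are $\OO(v^M)$ by Lemma~\ref{lem:apriori}. All other terms have $m=0$, so they belong to $y^j\mathcal R[z]$.

Since $2j+m\ge2$ throughout, none of the latter has $j=0$. Those with $j=1$ can only come from one application of $D$ to $-t_2/4$, and $Dt_2=4\fm-8ut_2$.
\end{proof}

\subsection{The expansion of $\delta_{k,n}$}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\emph{A polynomial potential.} Fix $M\ge3$. By Proposition~\ref{prop:taylor} there is an integer $C_M$ such that $V=\sum_{m<2M}\Psi_m-C_Mt_2^M$ satisfies $V\le\Psi\le V+2C_Mt_2^M$. In particular $V\le0$. Jensen's inequality and Lemma~\ref{lem:apriori}, applied to $\Psi$, give
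\[ 0\le\log\E e^{N\Psi}-\log\E e^{NV}\le N\langle\Psi-V\rangle_\Psi=\OO(pv^{M-1}). \]

\emph{Integration in $\tau$.} We have $\log\E e^{NV}=N\int_0^1\langle V\rangle_{\tau V}\,d\tau$, and we insert Proposition~\ref{prop:loop}. The first term contributes
\[ \theta_0(p)=-\frac{p^2\fm}4\log(1+u)=-\frac{(p-1)(p+2)}4\log\Big(1+\frac1p\Big). \]
For $j\ge1$ we have $Ny^{j+1}d\tau=pv^j(1-uz)^{j-1}dz$. So $v^j$ gets the coefficient
\begin{equation}\label{eq:theta}
\theta_j(p)=p\int_0^{1/(1+u)}e_{j+1}(z)(1-uz)^{j-1}dz\ \in\ u^{-1}\mathcal R[(1+u)^{-1}].
\end{equation}
These coefficients do not depend on $M$, by uniqueness of asymptotic expansions for fixed $p$ and $q\to\infty$. Put $c_j=\theta_j-g_j(p-p^{-j})$ for $j\ge0$. By \eqref{eq:stirling} and \eqref{eq:APsi}, for every $J\ge1$,
\begin{equation}\label{eq:weak}
\log A(p,q)=\sum_{j<J}c_j(p)q^{-j}+\OO_J(p\,q^{-J})\qquad\text{for all }p,q.
\end{equation}
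Here $c_0$ is the bounded function in the statement. For $j\ge1$ the function $c_j$ is rational, has no pole on $[1,\infty)$, and $c_j(p)/p$ has a finite limit $l_j$ at infinity.

\emph{Boundedness of the coefficients.} Taking $J=1$ in \eqref{eq:weak} shows that $\log A$ is bounded for $p\le q$. By symmetry it is bounded for all $p,q$. Now fix $q$, divide \eqref{eq:weak} by $p$ and let $p\to\infty$. We get $\sum_{1\le j<J}l_jq^{-j}=\OO_J(q^{-J})$ for all $q$. So every $l_j$ vanishes, and the rational functions $c_j$ are bounded.

Finally let $p\le q$, so that $q>n/2$, and apply \eqref{eq:weak} with $J+1$ in place of $J$. Both $c_J(p)q^{-J}$ and the remainder are $\OO_J(n^{-J})$. This proves the expansion.

\emph{The first coefficient.} Put $\fl=1+u+2u^2$, $\fn=(1-2u)(1+4u)$ and $\varrho=\frac{(1+u)(1+3u)}{1+4u}$. By Lemmas~\ref{lem:first} and~\ref{lem:L}, up to terms of degree at least three,
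\[ D(t_2^2)=8\fl\,t_2,\qquad Dt_4=8u(\fl+\fn)t_2,\qquad Dt_3=6\fn\,t_2. \]
Up to terms of degree at least five,
\[ Tt_3=-6\varrho(t_4-ut_2^2),\qquad Tt_2=4t_2^2-4\varrho\,t_3+\frac{4(1-\varrho)}u(t_4-ut_2^2)+32u\Psi_4. \]
So \eqref{eq:loop} gives, up to $\OO(v^{5/2})$,
\begin{gather*}
\langle t_2^2\rangle=\fm\fl\,y^2,\qquad \langle t_4\rangle=u\fm(\fl+\fn)y^2,\qquad \langle t_3\rangle=\fm\fn(1-\varrho uz)y^2,\\
\langle\Psi_4\rangle=\fm Qy^2,\qquad\text{where }Q=\frac{u(4+33u+58u^2+44u^3+120u^4)}{8(1+4u)(1+6u)},\\
\langle t_2\rangle=\fm y+\fm\Big(-2u+\big(\fl+(1-2\varrho)\fn+8uQ\big)z+\varrho^2u\fn z^2\Big)y^2.
\end{gather*}
The polynomial $e_2(z)$ is the coefficient of $y^2$ in $\langle\Psi_2+\Psi_3+\Psi_4\rangle$. Since $g_1=0$, formula \eqref{eq:theta} yields
\[ c_1=\theta_1=\frac{\fm\,(13+112u+228u^2+144u^3)}{24(1+u)(1+4u)(1+6u)}, \]
which is \eqref{eq:c1}.
\end{proof}

\begin{rk}
As a check, $c_1(\infty)=13/24$ equals the coefficient of $1/p$ in $c_0(p)$, in agreement with the symmetry of $A$.
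\end{rk}

\subsection{Small $k$, and comparison with the complex case}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Write $\approx$ for equality up to a factor $\exp\OO(k^2/n+k^4/n^2)$. By Theorem~\ref{thm:exp} and \eqref{eq:stirling},
\[ \delta_{k,n}\approx\nu_{k,n}\,p^{-N/2}\,(b_k)^{q}\Big(\frac{k+1}{k+2}\Big)^{\frac{k(k+3)}4}. \]
For $x\ge1$ and $0\le a\le x$, Stirling's formula reads
\[ \log\Gamma(x+a)=\tfrac12\log2\pi+(x+a-\tfrac12)\log x-x+\frac{a^2}{2x}+\OO\Big(\frac{1+a}x+\frac{a^3}{x^2}\Big). \]
Applied to \eqref{eq:U}, it gives
\[ \nu_{k,n}\,p^{-N/2}\approx(2\pi)^{-k/2}(q/2)^{-k(k+1)/4}e^{-k^3/(12n)}\prod_{i=2}^p\Gamma(i/2). \]
It remains to use $q^{-k(k+1)/4}\approx n^{-k(k+1)/4}e^{k^3/(4n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Schubert's formula is $\delta^\C_{k,n}=N!\prod_{i=1}^p\Gamma(i)/\Gamma(q+i)$; see \cite[Corollary 4.15]{BL}. By the duplication formula it is equivalent to
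\[ \nu_{k,n}^2=\delta^\C_{k,n}\,\frac{\Gamma(\frac{N+1}2)\,\Gamma(\frac{p+q+1}2)}{\Gamma(\frac N2+1)\,\Gamma(\frac{p+1}2)\,\Gamma(\frac{q+1}2)}. \]
Let $p=q$. Up to factors $1+\OO(1/p)$, the fraction equals $2^p/(p\sqrt\pi)$, while $\bar h^N=e^{-p/2+1/4}$ and $A(p,p)=e^{-3/8}$.
\end{proof}

\section{Sharp Bounds for $\delta_{k,n}$}\label{sec:bounds}

Assume now that $2\le p\le q$. Put $\sigma=u+v$ and $P=(1-u)(1-v)$, so that
\begin{equation}\label{eq:sigma}
\sigma\le1,\qquad 1/N\le\sigma^2/4,\qquad P\le(1-\sigma/2)^2.
\end{equation}
The function $h$ is smooth at matrices of rank $p$. At such a point $X\in S^{N-1}$, let $H$ be the restriction of the Hessian $\nabla^2h(X)$ to $X^\perp$, and put
\[ G=\nabla h(X)-h(X)X,\qquad \eta=h/\bar h-1,\qquad g=1+\eta/4. \]
Thus $G$ is the spherical gradient of $h$. By \eqref{eq:balls}, both $h$ and $\bar h$ lie in $[\gamma_1,1]$, and $1+\eta\ge\gamma_1$.

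We compare $K$ with the body $\frac34\bar hB+\frac14K$. Its boundary point with normal $X$ is $F=\bar hgX+\frac14G$. Define $\tilde F$ and $\beta$ by
\begin{equation}\label{eq:Ft}
\tilde F=\frac{1+\eta}gF=\nabla h-\frac3{4g}G,\qquad \|\tilde F\|_K=1+\beta.
\end{equation}
The function $\beta$ is bounded, and $\beta\ge0$ because $\langle\tilde F,X\rangle=h(X)$.

\begin{lemma}\label{lem:split}
We have $\log A(p,q)\ge-I_1-I_2$, where
\[ I_1=-\E\log\det\Big(\frac34I+\frac H{4\bar h}\Big),\qquad I_2=N\,\E\beta-N\,\E\log(1+\eta). \]
\end{lemma}

\begin{proof}
A body with a ball as a summand has a unique normal at each boundary point. So the map $X\mapsto F/|F|$ is injective. Its Jacobian is $|F|^{-N}\bar hg\det(\frac34\bar hI+\frac14H)$. Changing variables in \eqref{eq:A} gives
\[ A\ge\E\Big[(1+\eta)^Ng^{1-N}(1+\beta)^{-N}\det\Big(\frac34I+\frac H{4\bar h}\Big)\Big]. \]
Apply Jensen's inequality, and use $\E\log g\le0$ and $\log(1+\beta)\le\beta$.
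\end{proof}

We will see that $I_1$ and $I_2$ are at most about $3/32$ and $9/32$, respectively.

\subsection{The curvature of the Segre zonoid}
Identify $x\in\R^p$ with a diagonal $p\times q$ matrix. When no $x_i$ vanishes, put
\[ S=\sum x_i^2\xi_i^2,\qquad m_i=\E\,\xi_i^2S^{-1/2},\qquad n_{ij}=\E\,\xi_i^2\xi_j^2S^{-3/2}\quad(i\ne j). \]
Then $\partial_ih(x)=x_im_i$, and for $e\in\R^p$
\begin{equation}\label{eq:hess}
\nabla^2h(x)(e,e)=\sum_{i<j}n_{ij}(x_ie_j-x_je_i)^2.
\end{equation}
The Hessian of $|x|$ is given by the same formula with $|x|^{-3}$ in place of $n_{ij}$.

\begin{lemma}\label{lem:curv}
The function $h(x)-\frac25|x|$ is convex on $\R^p$. Moreover, all eigenvalues of $H$ are at least $\kappa=\max(\frac25,1-6\ell)$, where $\ell=\|X\|_{\mathrm{op}}^2$.
\end{lemma}

\begin{proof}
Let $|x|=1$ and $c=x_i^2+x_j^2$. Weight the law of $\xi$ by $\xi_i^2\xi_j^2$. Then $n_{ij}$ is the mean of $S^{-3/2}$, the variable $R=(\xi_i^2+\xi_j^2)/2$ has density $R^2e^{-R}/2$, and the conditional mean of $S$ given $R$ is $S_0=cR+1-c$. By Jensen's inequality,
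\[ n_{ij}\ge\E S_0^{-3/2}\ge(1+2c)^{-3/2}. \]
Moreover $\E R^{-2}S_0=\frac12$ for every $c$. So H\"older's inequality gives
\[ n_{ij}\ge\E S_0^{-3/2}\ge\frac{(\E R^{-6/5})^{5/2}}{(\E R^{-2}S_0)^{3/2}}=\frac12\Gamma(9/5)^{5/2}=0.418\ldots>\frac25. \]
By \eqref{eq:hess}, $h-\frac25|\cdot|$ is convex in each open orthant. It is $C^1$ away from the origin, so it is convex on generic lines, and hence everywhere.

For the second claim we may assume that $X=x$ has distinct positive entries. Let $y_i=x_im_i$. Differentiating the equivariance of $\nabla h$ under $O(p)\times O(q)$ shows that the eigenvalues of $H$ are those of \eqref{eq:hess} on $x^\perp$, together with
\[ m_i\ \ (\text{if }q>p),\qquad\frac{y_i+y_j}{x_i+x_j},\qquad\frac{y_i-y_j}{x_i-x_j}\qquad(i<j). \]
Jensen's inequality gives $m_i\ge(1+2\ell)^{-1/2}\ge\kappa$, which handles the first two families.

Consider the segment from $x$ to the point obtained by exchanging $x_i$ and $x_j$. A point $x'$ of this segment has squared entries at most $\ell$, and $|x'|^2\ge1-\ell/2$. So for all $a\ne b$,
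\[ |x'|^3n_{ab}(x')\ge\Big(1+\frac{4\ell}{1-\ell/2}\Big)^{-3/2}=\Big(1-\frac{8\ell}{2+7\ell}\Big)^{3/2}\ge1-6\ell. \]
Thus $h-\kappa|\cdot|$ has nonnegative Hessian in $\R^p$ at every point of the segment. At $x$ this handles \eqref{eq:hess}. The function also takes equal values at the two endpoints, so its derivative at $x$ along the segment is nonpositive. This says that $(y_i-y_j)/(x_i-x_j)\ge\kappa$.
\end{proof}

\begin{lemma}\label{lem:E}
We have $\E\tr H=(N-1)\bar h$. The quantity $\mathcal E=\E\tr(H/\bar h-I)^2$ satisfies $\mathcal E\le3-7\sigma$ if $\sigma\le\frac1{16}$, and $\mathcal E\le2.6$ if $\sigma\ge\frac1{16}$.
\end{lemma}

\begin{proof}
Let $w=X^T\xi/|X^T\xi|$, let $z=\xi\otimes\xi'\in\R^N$, and let $\varphi_\tau$ be the centered Gaussian density of variance $\tau$. For $X$ of rank $p$,
\[ \nabla^2h(X)=\E\,\frac{\xi\xi^T\otimes(I-ww^T)}{|X^T\xi|}=\sqrt{2\pi}\,\lim_{\tau\to0}\E\big[zz^T\varphi_\tau(\langle z,X\rangle)\big]. \]
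The second equality follows by integrating over $\xi'$ first. This matrix annihilates $X$ and is homogeneous of degree $-1$.

Let $X$ be Gaussian for a moment. By the first expression and \eqref{eq:chi}, $\E\tr\nabla^2h=\rho_p\rho_q$. Let $z'$ be an independent copy of $z$, and $s$ the cosine of the angle between them. The density of $(\langle z,X\rangle,\langle z',X\rangle)$ is at most $1/(2\pi|z\wedge z'|)$. So the second expression and Fatou's lemma give
\[ \E\tr(\nabla^2h)^2\le\E\frac{\langle z,z'\rangle^2}{|z\wedge z'|}=\rho_p^2\rho_q^2\;\E\frac{s^2}{\sqrt{1-s^2}}. \]
The variable $s$ is distributed as the product of the first coordinates of independent uniform points of $S^{p-1}$ and $S^{q-1}$. Expanding in powers of $s$, we get $N\,\E\frac{s^2}{\sqrt{1-s^2}}=1+\Sigma$, where $\Sigma=\sum_{j\ge1}T_j$ and
\[ T_1=\frac9{2(p+2)(q+2)},\qquad\frac{T_{j+1}}{T_j}=\frac{(2j+1)(2j+3)^2}{(2j+2)(p+2j+2)(q+2j+2)}. \]
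Returning to the sphere by \eqref{eq:chi}, we obtain $\E\tr H=(N-1)\bar h$ and
\begin{equation}\label{eq:E1}
\mathcal E\le(N-2)\gamma_N^2(1+\Sigma)-(N-1)\le(N-2)\Sigma-\frac32+\frac5{4N},
\end{equation}
where we used $\gamma_N^2\le\frac{2N}{2N+1}$.

To bound $\Sigma$, let $c=\frac{19}{p+4}-2<q$. For $j\ge1$,
\[ \frac{(2j+1)(2j+3)^2}{2j+2}\le4j^2+10j+5\le(2j+c)(p+2j+2). \]
The last inequality is an equality at $j=1$, and the coefficient of $j$ on its right is $2(p+\frac{19}{p+4})\ge10$. Hence $(q+2j+2)T_{j+1}\le(2j+c)T_j$. Summing over $j$ gives $(q-c)\Sigma\le(q+2)T_1$, that is,
\[ \Sigma\le\frac9{2(N-2+\vartheta)},\qquad \vartheta=2(p+q)-13+\frac{38}{p+4}. \]
Since $\frac{10}3p+\frac{38}{p+4}\ge13$ for $p\ge2$, we have $\vartheta\ge(p+q)/3$. So \eqref{eq:E1} and \eqref{eq:sigma} give
\[ \mathcal E\le\frac9{2(1+\vartheta/N)}-\frac32+\frac5{16}\sigma^2,\qquad\frac\vartheta N\ge\max\Big(\frac\sigma3,\ 2\sigma-\frac{13}4\sigma^2\Big). \]
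If $\sigma\le\frac1{16}$, then $\vartheta/N\ge1.79\sigma$ and $\mathcal E\le3-7.2\sigma+\frac5{16}\sigma^2\le3-7\sigma$. If $\frac1{16}\le\sigma\le\frac13$, then $\vartheta/N\ge\frac19$ and $\mathcal E\le2.55+\frac5{144}<2.6$. On $[\frac13,1]$ we use $\vartheta/N\ge\sigma/3$. The resulting bound is convex in $\sigma$ and smaller than $2.6$ at both endpoints.
\end{proof}

\begin{prop}\label{prop:I1}
We have $32I_1<3$ if $\sigma\ge\frac1{16}$, and $32I_1\le3+5.5\sigma$ if $\sigma\le\frac1{16}$.
\end{prop}

\begin{proof}
Let $\mu$ run over the eigenvalues of $\frac14(H/\bar h-I)$, and put $\mu_-=\max(-\mu,0)$. Since $\bar h\le1$, Lemma~\ref{lem:curv} gives $\mu_-\le\frac14\min(\frac35,6\ell)$. For $\mu\ge-\frac3{20}$ we have $\log(1+\mu)\ge\mu-\frac12\mu^2-\frac25\mu_-^3$. By Lemma~\ref{lem:E}, $\E\sum\mu=0$ and $\E\sum\mu^2=\mathcal E/16$. Hence
\[ I_1\le\frac{\mathcal E}{32}+\frac25\,\E\sum\mu_-^3. \]
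If $\sigma\ge\frac1{16}$, the bound $\mu_-\le\frac3{20}$ gives $32I_1\le1.12\,\mathcal E<3$.

Let $\sigma\le\frac1{16}$, and let $\mathcal B$ be the event $\min(\frac35,6\ell)>20\sigma$. Outside $\mathcal B$ we have $\mu_-\le5\sigma$, so
\[ \frac25\,\E\sum\mu_-^3\le\frac{12\sigma}{32}+0.00135\,N\,\mathbb P(\mathcal B). \]
The event $\mathcal B$ is empty unless $\sigma<0.03$. In that case $m:=p+q\ge4/\sigma>133$. By \eqref{eq:gordon} we have $\E\sqrt\ell\le\sqrt{2\sigma}$, and \eqref{eq:levy} gives
\[ \mathbb P(\mathcal B)\le\exp\Big(-\tfrac12\big(\sqrt{10/3}-\sqrt2\big)^2(N-1)\sigma\Big)\le e^{-0.0846(m-1)}\le e^{-m/12}. \]
Now $N\le\sigma m^3/16$, and $m^3e^{-m/12}<37$ for $m\ge133$. So $0.00135\,N\,\mathbb P(\mathcal B)\le\sigma/64$. Altogether $32I_1\le3-7\sigma+12\sigma+\sigma/2$.
\end{proof}

\subsection{Points close to the boundary}
For $X\in S^{N-1}$ define the random quantities
\[ a=|X^T\xi|,\qquad w=X^T\xi/a,\qquad\psi=X^TXw-|Xw|^2w,\qquad W=|\psi|^2. \]
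Note that $\psi\perp w$ and $\nabla h(X)=\E_\xi\,\xi w^T$. From here on $\E_\xi$ is the expectation over $\xi$, and $\E$ is taken over both $X$ and $\xi$.

\begin{lemma}\label{lem:psi}
If $X$ has rank $p$, then $\E_\xi\,\xi\psi^T=-G$. In particular $|G|^2\le\E_\xi W$.
\end{lemma}

\begin{proof}
By equivariance we may take $X=x$ diagonal. Both sides are then diagonal, by sign symmetry. The Gaussian law is rotation invariant, so the function $(\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i})(\xi_i\xi_jS^{-1/2})$ has mean zero. This says that $(x_i^2-x_j^2)n_{ij}=m_j-m_i$. Since $\psi_i=w_i\sum_j(x_i^2-x_j^2)w_j^2$ and $\sum x_j^2m_j=h$, we get
\[ \E_\xi\,\xi_i\psi_i=x_i\sum_{j\ne i}x_j^2(x_i^2-x_j^2)n_{ij}=x_i(h-m_i)=-G_{ii}. \]
The last claim is Bessel's inequality.
\end{proof}

\begin{lemma}\label{lem:W}
We have
\[ \E W=\frac P{N+2},\quad\frac{\E\,aW}{\bar h}=\frac{NP}{(N+1)(N+3)},\quad\Var W\le\frac{2P\sigma}{(N+4)^2},\quad\E\eta^2\le\frac\pi8\,\frac P{(N+2)^2}. \]
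\end{lemma}

\begin{proof}
We use the first steps of the usual bidiagonalization of a Gaussian matrix (see \cite{DE}). By invariance we may take $\xi=|\xi|e_1$. Write $X=Z/|Z|$ with $Z$ Gaussian. Rotate the columns of $Z$ so that its first row becomes $(y_1,0,\dots,0)$. Then rotate the other rows so that its first column becomes $(y_1,y_2,0,\dots,0)^T$. Let $y_3$ be the length of the rest of the second row. The $y_i^2$ are independent chi-square variables with $q$, $p-1$ and $q-1$ degrees of freedom, and
\[ a=|\xi|\,y_1/|Z|,\qquad W=y_2^2y_3^2/|Z|^4. \]
Since $|Z|$ is independent of $X$, this gives the first two formulas, and also
\[ \E W^2=\frac{(p^2-1)(q^2-1)}{N(N+2)(N+4)(N+6)}. \]
Therefore
\[ \Var W\le\frac{2(p-1)(q-1)(p+q)}{N(N+2)(N+4)(N+6)}\le\frac{2P\sigma}{(N+4)^2}. \]

The function $\eta$ is even, has mean zero and is invariant under $O(p)\times O(q)$. Every invariant quadratic form is a multiple of $|X|^2$, so $\eta$ contains only harmonics of degree at least four. Thus $\E\eta^2\le\E|G|^2/(4(N+2)\bar h^2)$. We conclude by Lemma~\ref{lem:psi} and $\bar h^2\ge2/\pi$.
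\end{proof}

\begin{prop}\label{prop:I2}
We have $32I_2\le9$. If $\sigma\le\frac1{16}$, then $32I_2\le9-5.85\sigma$.
\end{prop}

\begin{proof}
\emph{A pointwise bound.} Let $X$ be diagonal, so that $\tilde F$ is diagonal. Choose a unit matrix $X'$ with $\langle\tilde F,X'\rangle=(1+\beta)h(X')$. We can take $X'$ diagonal: the diagonal part of a matrix is an average of its images under sign changes of rows and columns, so passing to it does not increase $h$. Put $a'=|X'^T\xi|$ and $h'=h(X')$. For general $X$ we transport this choice, measurably, by the singular value decomposition.

By \eqref{eq:Ft} and Lemma~\ref{lem:psi}, $\tilde F=\E_\xi\,\xi(w+\frac3{4g}\psi)^T$. Since $\psi\perp w$,
\[ (1+\beta)h'\le\E_\xi\Big[a'\,\Big|w+\frac3{4g}\psi\Big|\Big]\le h'+\frac9{32g^2}\,\E_\xi\,a'W. \]
That is,
\begin{equation}\label{eq:beta}
\beta\le\frac9{32}\,\E_\xi\,\phi W,\qquad\text{where }\phi=\frac{a'}{g^2h'}.
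\end{equation}

\emph{Comparison of $\phi$ with $\phi_0=a/\bar h$.} The point $\tilde F/(1+\beta)$ is a subgradient of $h$ at $X'$. So $\tilde F/(1+\beta)-\frac25X'$ is a subgradient at $X'$ of $h-\frac25|\cdot|$, which is convex and homogeneous on $\R^p$ by Lemma~\ref{lem:curv}. Evaluating at $X$ gives $h-\frac25\ge\frac h{1+\beta}-\frac25\langle X,X'\rangle$, and therefore
\[ |X-X'|^2\le5h\beta. \]
The functions $a,a'$ are unit vectors of $L^2(\xi)$, at distance at most $|X-X'|$. The operator $a\otimes a'-a'\otimes a$ has norm $(1-\langle a,a'\rangle^2)^{1/2}\le\|a-a'\|$. Applying it to the constant function $1$ gives $\|h'a-ha'\|\le|X-X'|$. As $g^{-2}\le1.11$, we obtain
\[ g^{-2}\Big\|\frac{a'}{h'}-\frac ah\Big\|_{L^2(\xi)}\le1.11\,\sqrt{5\beta}\,\gamma_1^{-3/2}\le3.5\sqrt\beta. \]
For $\eta\ge\gamma_1-1$ we have the elementary bounds
\[ |g^{-2}(1+\eta)^{-1}-1|\le2|\eta|,\qquad g^{-2}\le1-\eta/2+\eta^2/4. \]
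Since $a/h=\phi_0/(1+\eta)$, Lemma~\ref{lem:W} now gives
\[ \big(\E(\phi-\phi_0)^2\big)^{1/2}\le3.5\sqrt{\E\beta}+\frac\pi2\,\frac{\sqrt P}{N+2},\qquad\E(\phi-\phi_0)=\E g^{-2}-1\le\frac14\E\eta^2. \]

\emph{Averaging.} By the Cauchy--Schwarz inequality,
\[ \E\,\phi W\le\E\,\phi_0W+\E W\cdot\E(\phi-\phi_0)+\big(\E(\phi-\phi_0)^2\,\Var W\big)^{1/2}. \]
Also $0\le-\E\log(1+\eta)\le\E\eta^2/(2\gamma_1)$. Put $d=\frac{32}9I_2$. By \eqref{eq:beta} and Lemma~\ref{lem:W}, using $N\ge4$ and $\sigma\le1$,
\[ d\le P\Big(\frac{N^2}{(N+1)(N+3)}+\frac{2.23\,N}{(N+2)(N+4)}+\frac{0.9\,N}{(N+2)^2}\Big)+3.5\sqrt{2P\sigma\,\E\beta}. \]
The constant $0.9$ collects $0.88$ from the logarithm and $0.02$ from $\E W\cdot\E(\phi-\phi_0)$. The bracket is at most $(N^2+4N)/((N+1)(N+3))<1$. Moreover $\E\beta\le9d/(32N)$. With \eqref{eq:sigma} we arrive at
\[ d\le P+\frac{21}{16}\sigma^{3/2}\sqrt{Pd}\le\Phi\cdot\max(1,\sqrt d),\qquad\Phi:=\Big(1-\frac\sigma2\Big)^2+\frac43\sigma^{3/2}\Big(1-\frac\sigma2\Big). \]
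Now $\sqrt\sigma(1-\sigma/2)\le(2/3)^{3/2}<9/16$, so
\[ 1-\Phi=\sigma\Big(1-\frac\sigma4-\frac43\sqrt\sigma\Big(1-\frac\sigma2\Big)\Big)>0. \]
Hence $d\le1$, and then $d\le\Phi$. If $\sigma\le\frac1{16}$, the last display gives $1-\Phi\ge(1-\frac1{64}-\frac13)\sigma\ge0.65\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}}
By \eqref{eq:A} and Urysohn's inequality, $A\le1$, with equality exactly when $K$ is a ball. This is the case if $p=1$ or $q=1$. Otherwise $h$ takes the different values $\gamma_1$ and $\gamma_2$ on the sphere, so $K$ is not a ball.

For the lower bound we may assume $2\le p\le q$. By Propositions~\ref{prop:I1} and~\ref{prop:I2}, we have $32(I_1+I_2)<12$ if $\sigma\ge\frac1{16}$, and $32(I_1+I_2)\le12-0.35\sigma$ otherwise. So Lemma~\ref{lem:split} gives $\log A>-\frac38$.

Finally, $A(p,p)\to e^{-3/8}$ by Theorem~\ref{thm:exp}, so the constant is optimal.\qed

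\end{document}
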